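# Sharp thresholds for the characterization of low-significance gravitational-wave compact binary sources

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations show that the parameters of compact binaries often cannot be measured at signal-to-noise ratios (SNRs) below about 8, where posteriors become broad or multimodal. In this paper we derive the law of this transition for Gaussian noise and a uniform-in-volume prior, in the limit where the prior contains a large number $N$ of distinguishable waveforms. We show that the marginal posteriors are mixtures of the prior and a peak at the source, with weights fixed by the Bayes factor $B$. The 90% sky area equals $4\pi(1-B/10)$ until it collapses at $B=10$. The SNR at which this happens is normally distributed over noise realizations, with unit variance, around $\sqrt{2\ln N}$. Next, we show that this collapse is not the limit of measurability. The tallest chirp-mass peak identifies the source at a lower SNR. We compute its probability of success through order 1/SNR, and prove that no method does better to that order, even if it is given the true SNR. Between the two thresholds the source can be localized, although its credible region covers nearly 90% of the sky. For illustrative parameters, and neglecting asymptotic remainders, the threshold falls from SNR 7.5 to about 6.

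## I. Introduction

Weak signals from compact binaries outnumber loud ones, so it is important to know what can be learned from them. Huang *et al.* [1] addressed this question with 240 injections at network SNRs from 6 to 12. Below SNR 8, they often could not measure the sky position or the distance. Their chirp-mass posteriors had three shapes: one narrow peak, one peak with tails filling the prior, or several peaks. The loss of information was abrupt. For neutron star binaries inclined at $30^\circ$, the median Kullback–Leibler divergence of the chirp mass was 5.61 nats at SNR 8 and 0.04 nats at SNR 7.

Similar posteriors occur in real data. Two low-mass candidates with search SNRs of 9.0 and 8.4 returned prior-dominated posteriors, with $\ln B=-0.08$ and $-0.04$ [2]. The closest analysis to ours is that of Williams and Veitch [3]. They describe weak-signal posteriors as a small peak on a prior-like background, and propose a Jeffreys prior on the distance. They also show that, with the other parameters fixed, a volume prior gives an interior mode in distance only above a matched-filter SNR of $\sqrt8$. That criterion decides whether a mode exists, but not how much probability it carries.

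The Fisher matrix does not describe this regime [4]. Ziv–Zakai and Weiss–Weinstein inequalities bound the mean-square error [5], but do not give the posterior. Threshold effects are classical in communication theory [6–8]. For $N$ orthogonal signals of known amplitude the error probability is known exactly, and has a Gaussian transition near $\sqrt{2\ln N}$ [6]. Merhav [9] treated delay and amplitude estimation as a phase transition, and Niles-Weed and Zadik [10] proved all-or-nothing theorems for discrete priors. These last two works locate the threshold at leading order, where the two thresholds found below coincide.

In this paper we resolve both thresholds, for continuous waveform families of unknown amplitude, with an error smaller than 1/SNR. We obtain the widths of the credible regions, the statistics of the secondary peaks, and the best probability with which any method can recover the source. The proofs use the likelihood-ratio change of measure of Ref. [11] and the idea behind Mecke's characterization of the Poisson process [12]. Poisson limits of a similar kind are known for the random energy model [13]. All our results are analytic.

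Sec. II describes the signals and priors, Sec. III gives the results, and Sec. IV discusses their scope. The proofs are in the appendices.

## II. Method

### A. Noise and signal model

The network data are $d=h+n$, where $n$ is Gaussian noise of known spectrum. We use the noise-weighted inner product summed over detectors, so that $\mathbb E\langle n,u\rangle\langle n,v\rangle=\langle u,v\rangle$.

A template is written $h=r\,u_\theta$, with $\|u_\theta\|=1$. Here $\theta$ collects all parameters except the luminosity distance $d_L$, and $r=\sigma(\theta)/d_L$ is the optimal network SNR.

As in Ref. [1], a source $\theta_0$ is added to the same noise at different SNRs $\rho$. We write $u_0=u_{\theta_0}$, and denote by $g=\langle n,u_0\rangle$ the component of the noise along the signal. It is a standard normal variable.

### B. Bayesian parameter estimation

Given a prior $\Pi$, the likelihood ratio and the evidence of a set $S$ of templates are

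$$
L=e^{r\langle d,u_\theta\rangle-r^2/2},\qquad \mu_d(S)=\int_S L\,d\Pi . \tag{1}
$$

The total evidence $B$ is the signal-to-noise Bayes factor, and the posterior is $\mu_d/B$. The evidence of a set is thus $B$ times its posterior probability.

### C. Choice of priors

We take $\theta\sim\pi$ and an independent distance, uniform in volume up to $d_{\max}$. For large $r$ this gives the familiar $r^{-4}$ law [14]. Specifically, if $\sigma/d_{\max}\le r_0$, then for $r>r_0$

$$
\Pi(d\theta,dr)=\frac{3a^3}{r^4}\,dr\,\nu(d\theta),\qquad
a^3=\int\frac{\sigma^3}{d_{\max}^3}\,d\pi,\qquad
d\nu=\frac{\sigma^3\,d\pi}{a^3d_{\max}^3}. \tag{2}
$$

The measure $\nu$ is the distribution of $\theta$ among sources of a given SNR.

We consider a sequence of priors indexed by $N\to\infty$, with $r_0$ fixed and $a$ bounded away from zero. Define

$$
R=\sqrt{2\ln N},\qquad \kappa=3a^3/R^5 . \tag{3}
$$

The letters $C$ and $c$ denote positive constants independent of $N$, so that $\nu\le C\pi$. The symbols $O_P$ and $o_P$ denote bounds in probability.

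The following conditions express that the prior contains about $N$ distinguishable waveforms.

* **P1.** Each $\theta$ has a neighborhood $\mathcal N_\theta$ that contains every $\theta'$ with $|\langle u_\theta,u_{\theta'}\rangle|>R^{-8}$, and $\pi(\mathcal N_\theta)\le R^C/N$.
* **P2.** For $0<\epsilon\le1$, the unit waveforms of each $\mathcal N_\theta$ can be covered by $(R/\epsilon)^C$ balls of radius $\epsilon$. The whole family can be covered by $N(R/\epsilon)^C$ such balls.
* **P3.** When the chirp-mass range is divided into $\lceil R^{12}\rceil$ bins $A_j$ of equal prior probability, $\mathcal N_\theta$ lies in a single bin for all $\theta$ outside a set of prior probability $R^{-6}$.

The exponents are chosen for convenience. Appendix A verifies these conditions for dominant-mode inspirals seen by any fixed network.

We use three further definitions.

* A source is *typical* if $\mathcal N_0=\mathcal N_{\theta_0}$ lies in one bin and $\nu\{\|u_\theta-u_0\|\le1/R\}\ge R^{-C}/N$. All but a $\nu$-fraction $O(R^{-6})$ of sources are typical (Appendix B).
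* A typical source is *regular* if two more properties hold. First, within a fixed distance of $u_0$ the unit waveforms form a $D$-dimensional graph over their tangent space, with three derivatives bounded uniformly in $N$. Second, $\nu$ has density $(1+o(1))/V$ on this manifold in shrinking neighborhoods of $u_0$. This is the case of a nonsingular Fisher matrix, with $V$ the prior volume in the Fisher metric at unit SNR.
* A parameter $\xi$ is *coarse* if $\Pi(\mathcal N_\theta\mid\xi)\le N^{-c}$ for all $\theta$ and $\xi$. The distance and the chirp-mass bin are coarse by P1. So is the sky position in the model of Appendix A.

## III. Results

Let $W=\mu_d(\mathcal N_0)$ be the evidence of the source peak, and let $p_{\rm loc}$ be the posterior conditioned on $\mathcal N_0$.

**Theorem 1.** *Let $\theta_0$ be typical and $\xi$ coarse. The following hold uniformly for $0\le\rho\le2R$, with $w,w'$ any levels whose logarithms are $O(\ln R)$.*

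*(a) With the second error measured in total variation,*

$$
B=1+W+O_P(R^{-3}),\qquad
p(\xi\mid d)=\frac{p(\xi)+W\,p_{\rm loc}(\xi)}{1+W}+O_P(R^{-3}). \tag{4}
$$

*(b) With probability $1-O(R^{-20})$, the noise realization has critical SNRs $\rho_w$ such that $W>w$ exactly when $\rho>\rho_w$. They satisfy*

$$
\rho_w=R-g+O\!\left(\frac{\ln R}{R}\right),\qquad
\rho_w^2-\rho_{w'}^2=2\ln\frac{w}{w'}+o(1). \tag{5}
$$

*(c) On the same event, if $W>w$, then $p_{\rm loc}$ has mass $1-o(1)$ on the set where $\|u_\theta-u_0\|\le C\sqrt{\ln R}/R$ and $|r-\rho|\le C\sqrt{\ln R}$.*

*(d) If $\theta_0$ is regular and $W>w$, then $p_{\rm loc}$ is asymptotically Gaussian in waveform coordinates, with the Fisher covariance. Moreover,*

$$
\mathbb P(W>w)=\mathbb P\!\left(\chi^2_{D+1}(\rho^2)>t_w^2\right)+o(1/R), \tag{6}
$$

*where $\chi^2_{D+1}(\rho^2)$ has noncentrality $\rho^2$, and $t_w$ is the larger root of*

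$$
3a^3(2\pi)^{(D+1)/2}\,t^{-(D+4)}e^{t^2/2}=wV . \tag{7}
$$

In a given noise realization the posterior therefore changes over an SNR range of order $1/R$. The location of that change varies by about one unit between realizations. This accounts qualitatively for the two populations of outcomes seen at fixed SNR in Ref. [1]. It also explains why the information on distance, time and chirp mass appears at the same SNR in their tables.

### A. Extrinsic parameters

Consider an isotropic prior and a source seen by two separated detectors. Then $p_{\rm loc}$ occupies a vanishing sky area (Appendix A). By Eq. (4), a region that contains this peak and a fraction $x$ of the sky has posterior probability $(x+B-1)/B$. The smallest 90% region thus has area

$$
\frac{\Omega_{90}}{4\pi}=\left[1-\frac{B}{10}\right]_++o_P(1), \tag{8}
$$

where $[x]_+=\max(x,0)$. The sky region collapses at the critical SNR $\rho_9$.

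A version of the lower bound holds without any limit, for arbitrary data and waveform models. Rotating the polarization by $\pi/2$ reverses the sign of $h$. Since $\cosh\ge1$, the likelihood ratio averaged at a fixed sky position is at least

$$
b=\min_{\rm sky}\mathbb E_\Pi\big[e^{-r^2/2}\mid{\rm sky}\big].
$$

The complement of a 90% region has probability at most 0.1, and hence

$$
\frac{\Omega_{90}}{4\pi}\ge1-\frac{B}{10\,b}. \tag{9}
$$

The constant $b$ tends to one as $d_{\max}$ increases.

For the distance, Theorem 1(c) places the peak at $d_L=O(d_{\max}/R)$. The posterior probability of $d_L<x\,d_{\max}$ is then $(x^3+B-1)/B+o_P(1)$, and the 95th percentile is

$$
\frac{d_{95}}{d_{\max}}=\left[1-\frac{B}{20}\right]_+^{1/3}+o_P(1). \tag{10}
$$

The upper end of the 90% interval is therefore set by the prior boundary until $B=20$.

### B. Intrinsic parameters

Let the true chirp mass lie at the prior quantile $p_0\in(0.05,0.95)$. In the prior quantile $x$, Eq. (4) gives the posterior distribution function $(x+W\mathbf 1_{x\ge p_0})/B$. The equal-tailed 90% interval then covers a prior probability

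$$
1-\min(B/20,\,p_0)-\min(B/20,\,1-p_0)+o_P(1). \tag{11}
$$

Secondary peaks carry too little probability to appear in Eq. (4), but they decide which peak is the tallest. Let $X_j=\mu_d(A_j)$ be the evidence of bin $j$.

**Theorem 2.** *Let $\theta_0$ be typical and $0\le\rho\le2R$. The bin containing $\theta_0$ has evidence $W+o_P(\kappa)$. The values $X_j/\kappa$ in the other bins converge to a Poisson process on $(0,\infty)$ with intensity $x^{-2}dx$, whose points do not depend on $\rho$. The largest of them converges in distribution to $1/\mathcal E$, where $\mathcal E$ is a unit exponential variable.*

The mean number of noise peaks with evidence above $w$ is thus $\kappa/w$. As a check, Eq. (7) turns this into $V(2\pi)^{-(D+1)/2}t_w^{D-1}e^{-t_w^2/2}$ at leading order. This is the known expected number of high maxima of a smooth Gaussian field [15].

The three shapes found in Ref. [1] now appear in sequence as the SNR grows. Noise peaks compete with the source while $W\lesssim\kappa$. For $\kappa\ll W\lesssim1$ there is one dominant peak, but the credible interval spans most of the prior. For $W>19$ the interval has collapsed onto that peak.

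In the middle regime the data already identify the source. The next result shows that the tallest peak does so optimally.

**Theorem 3.** *Let $\theta_0\sim\nu$ and $\rho=R+O(1)$. Let $P_{\rm top}$ be the probability that the bin of largest evidence contains $\theta_0$. Let $P_{\rm opt}$ be the largest probability of selecting the correct bin, among all methods, including those that are given $\rho$. Then, with $\gamma$ Euler's constant,*

$$
P_{\rm top}=P_{\rm opt}+o(1/R)=\mathbb P\big(W>e^{\gamma}\kappa\big)+o(1/R). \tag{12}
$$

For regular sources the last probability is given by Eq. (6). Any estimator that lands in $\mathcal N_0$ selects the correct bin of a typical source. Equation (12) therefore also limits such estimators, whatever prior or algorithm they use.

Write $\rho_{\rm sky}=\rho_9$ and $\rho_{\rm opt}=\rho_{e^\gamma\kappa}$. By Eq. (5), the two thresholds are separated by

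$$
\rho_{\rm sky}^2-\rho_{\rm opt}^2=2\ln\frac{3R^5}{e^{\gamma}a^3}+o(1). \tag{13}
$$

Doubling $d_{\max}$ halves $a$ and raises $\rho_{\rm sky}^2$ by $6\ln2$. It leaves $\rho_{\rm opt}$ unchanged, because $a^3$ cancels from Eq. (7) when $w\propto\kappa$.

These results give a simple procedure. Fix $\alpha>0$, and accept the tallest bin if its evidence exceeds $\kappa/\alpha$. Then infer all parameters from the posterior restricted to that bin. By Theorem 2, a wrong bin is accepted with probability at most $1-e^{-\alpha}+o(1)$, at every SNR in $[0,2R]$. When the correct bin is accepted, the restricted posterior is $p_{\rm loc}$ up to $o_P(1)$. It localizes the source with the precision of Theorem 1(c,d), even if $B\simeq1$ and Eq. (8) gives 90% of the sky.

To illustrate the size of the gap, take $\rho_{\rm sky}\simeq R\simeq7.5$, as suggested by the neutron star results of Ref. [1], and assume $a=1$. Then $\kappa\simeq1.3\times10^{-4}$, and Eq. (13) without its remainder gives $\rho_{\rm opt}\simeq5.9$. This corresponds to about twice the volume. It is an extrapolation of the asymptotic formula, not a certified value.

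## IV. Conclusions

We have shown that a low-significance inspiral has two thresholds. Its credible regions collapse when the evidence of the source peak reaches a fixed number, which is 9 for the sky and 19 for the distance. The source can be identified earlier, at an evidence of order $3a^3/R^5$, and no method improves on the tallest peak through order $1/R$. The failure to measure parameters reported in Ref. [1] is thus unavoidable only below the second threshold.

There are three limitations. First, apart from Eq. (9), the results assume Gaussian noise and large $N$. We have not bounded the remainders numerically at $R\simeq7$, and heavy black holes are far from this limit. Second, we verified P1–P3 for dominant-mode inspirals, but not for precession or higher harmonics. Third, the procedure of Sec. III B controls how often a wrong peak is accepted. It does not make an accepted candidate likely to be astrophysical, which also depends on the source rate.

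## Appendix A: Inspiral waveforms

On a fixed band of positive frequencies, let detector $I$ receive

$$
h_I(f)=\frac{\mathcal A_I(\theta)}{d_L}f^{-7/6}\,e^{i[\lambda\cdot\psi(f)-2\pi f\tau_I]}. \tag{A1}
$$

The complex amplitude $\mathcal A_I$ contains the antenna response and orientation, and $\tau_I$ is the bounded delay. The functions $\psi_1,\dots,\psi_k$ are distinct nonzero powers of $f$, and $\lambda\in\mathbb R^k$ contains their coefficients [16,17]. In particular, $\psi_1=-2\pi f$ carries the arrival time, and $\psi_2=f^{-5/3}$ carries the chirp mass. The noise spectra are positive and continuously differentiable.

Let $\lambda$ be independent of the sky position. Suppose that each unit ball in $\lambda$ has prior probability at most $C/N$, and that $CN$ such balls cover the support. Suppose also that $\lambda_2$ has density at most $N^{-c}$. A uniform prior on a box of volume $N$, with sides at least 1 and a $\lambda_2$ side at least $N^c$, is an example. Priors on curved mass–spin surfaces are allowed too.

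The overlap of two unit waveforms is a bounded combination of integrals $\int\omega_I e^{i\phi}df$. Here $\omega_I$ is a $C^1$ weight and $\phi=\Delta\lambda\cdot\psi$, after the bounded delay is absorbed into $\Delta\lambda_1$.

The Wronskian of $\psi_1',\dots,\psi_k'$ is a nonzero Vandermonde determinant times a power of $f$. Hence $\max_{1\le m\le k}|\phi^{(m)}|\ge c|\Delta\lambda|$ at every frequency. All derivatives up to order $k+1$ are $O(|\Delta\lambda|)$. The band therefore splits into a bounded number of intervals, on each of which some $|\phi^{(m)}|$ exceeds $c|\Delta\lambda|/2$.

For $m\ge2$, van der Corput's lemma [18] bounds the integral on such an interval by $C|\Delta\lambda|^{-1/m}(\sup|\omega_I|+\int|\omega_I'|)$. For $m=1$, integration by parts gives $C/|\Delta\lambda|$. Thus, for large $|\lambda-\lambda'|$,

$$
|\langle u_\theta,u_{\theta'}\rangle|\le C|\lambda-\lambda'|^{-1/k}. \tag{A2}
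$$

Taking $\mathcal N_\theta=\{|\lambda'-\lambda|\le CR^{8k}\}$ gives P1, and shows that the sky position is coarse. The unit waveform is Lipschitz in $\lambda$, the delays and the normalized amplitude vector, which gives P2. The probability of lying within $CR^{8k}$ of a bin edge is $O(R^{12+8k}N^{-c})$, which gives P3.

Finally, suppose that two separated detectors $I,J$ each receive a fixed fraction of the SNR, and that $\|u_\theta-u_0\|\to0$. In both detectors the ratio of $u_\theta$ to $u_0$ tends to one in measure on the band. The quotient of these ratios is a constant times $e^{-2\pi if\Delta(\tau_I-\tau_J)}$, so $\Delta(\tau_I-\tau_J)\to0$. This confines the sky position to a ring of vanishing area.

## Appendix B: Source peak and background

**Typical sources.** Cover the family with $N(2R^2)^C$ balls of radius $1/(2R)$. If the $1/R$ ball around $u_\theta$ has $\nu$-mass below $R^{-2C-7}/N$, so does a covering ball that contains $u_\theta$. Such sources have total mass $O(R^{-7})$. With P3, the atypical fraction is $O(R^{-6})$.

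**Noise bounds.** Write $n=gu_0+n_\perp$, where $g$ and $n_\perp$ are independent. Define

$$
y=\rho+g,\qquad \delta=\|u_\theta-u_0\|,\qquad z=\langle d,u_\theta\rangle,\qquad s=K\sqrt{\ln R},\qquad \varepsilon=R^{-1/2}.
$$

For a large constant $K$, with probability $1-O(R^{-20})$,

$$
|g|\le s,\qquad
|\langle n_\perp,u_\theta\rangle|\le s(\delta+1/R)\ \text{ on }\mathcal N_0,\qquad
\sup_\theta\langle n_\perp,u_\theta\rangle\le R+\varepsilon. \tag{B1}
$$

To prove this we use two standard facts [15]. By Dudley's bound, the mean supremum of a centered Gaussian field is at most a constant times the integral, over radii, of the square root of its log covering number. By the Borell–TIS inequality, the supremum exceeds its mean by $t$ with probability at most $e^{-t^2/2v}$, where $v$ is the largest variance.

For the second inequality in (B1), apply a union bound to a $1/R$-net of $\mathcal N_0$, which has $R^C$ points. The increments to the nearest net point have mean supremum $O(\sqrt{\ln R}/R)$ and variance at most $R^{-2}$.

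For the third, use an $R^{-2}$-net of the family. Its maximum exceeds $R+\varepsilon/2$ with probability at most $R^Ce^{-\sqrt R/2}$. The increments have mean supremum $O(1/R)$ and variance at most $R^{-4}$. The same proof applies to $n$ in place of $n_\perp$.

We now work on the event (B1).

**Source peak.** We have $z=y(1-\delta^2/2)+\langle n_\perp,u_\theta\rangle$. For $R/2\le y\le3R$ it follows that

$$
z\le y-\frac{y\delta^2}{4}+\frac{3s^2}{R}\ \text{ on }\mathcal N_0,\qquad
z\ge y-\frac{4s}{R}\ \text{ if }\delta\le\frac1R. \tag{B2}
$$

The inequality $L\le e^{[z]_+^2/2}$ and P1 bound $W$ from above. Restricting the integral to $\delta\le1/R$ and $y\le r\le y+1$ bounds it from below. Together they give

$$
\ln W=\tfrac12(y^2-R^2)+O(\ln R). \tag{B3}
$$

The upper bound does not require a typical source. For $|y|\le R/2$ we have $z\le R/2+3s$ on $\mathcal N_0$, and so $W\le N^{-1/2}$.

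At fixed $n_\perp$, $\ln W$ is the logarithm of a Laplace transform in $y$, and is therefore convex. Its derivative lies between its left and right difference quotients. Taking a step $\sqrt{\ln R}$ in (B3) gives

$$
\frac{d\ln W}{dy}=y+O(\sqrt{\ln R}),\qquad 0.6R\le y\le2.9R. \tag{B4}
$$

By convexity, $W$ continues to increase beyond this range. Equations (B3) and (B4) prove Theorem 1(b).

Next write $\ln L=z^2/2-(r-z)^2/2$, and let $K'$ be a large constant. On the part of $\mathcal N_0$ where $\delta>K's/R$ or $|r-y|>K's$, the bounds (B1) and (B2) give $\ln L\le y^2/2-cK'^2s^2$. By P1 and (B3), this part contributes $o(W)$. This proves (c).

**Regular sources.** Use tangent coordinates $\mathbf v$, in which $\delta^2=|\mathbf v|^2+O(|\mathbf v|^4)$. Then $\langle n_\perp,u_\theta\rangle=\zeta\cdot\mathbf v+O(s|\mathbf v|^2)$, where $\zeta$ is a standard normal vector in $\mathbb R^D$. The remainder bound and $|\zeta|\le s$ hold with probability $1-O(R^{-20})$, by the same two Gaussian inequalities. On the region retained in (c),

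$$
\ln L=\tfrac12y^2-\tfrac12(r-y)^2-\tfrac12y^2|\mathbf v|^2+y\,\zeta\cdot\mathbf v+o(1).
$$

This is the Gaussian form in (d). Integrating it against Eq. (2), with $\hat\rho^2=y^2+|\zeta|^2$, gives

$$
W=(1+o(1))\,\frac{3a^3(2\pi)^{(D+1)/2}}{V}\,\hat\rho^{-(D+4)}e^{\hat\rho^2/2}.
$$

Hence $W>w$ exactly when $\hat\rho^2>t_w^2+o(1)$. The variable $\hat\rho^2$ has the law $\chi^2_{D+1}(\rho^2)$, and its density near $t_w^2$ is $O(1/R)$. This proves Eq. (6).

**Background.** Let $\mu^y$ be the evidence measure for the data $yu_0+n_\perp$, and let $|y|,|y'|\le3R$. Outside $\mathcal N_0$, changing $y$ to $y'$ changes $\ln L$ by $O(R^{-6})$ when $r\le5R$. For $r>5R$ we have $z\le2R$, and so $L\le N^{-5}$. Thus, uniformly in $S$,

$$
\mu^y(S\setminus\mathcal N_0)=(1+O(R^{-6}))\,\mu^{y'}(S\setminus\mathcal N_0)+O(N^{-5}). \tag{B5}
$$

Noise alone corresponds to $y'=g$, and we now study that case without conditioning on (B1). Take $c$ from the definition of a coarse parameter, and set

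$$
\ell(\xi)=\mathbb E_\Pi\big[L\,\mathbf 1_{r\le\sqrt cR/2}\mid\xi\big].
$$

In noise, $\mathbb EL=1$ and $\mathbb E[L_hL_{h'}]=e^{\langle h,h'\rangle}$. Separating the pairs with $\theta'\in\mathcal N_\theta$ from the others gives

$$
\operatorname{Var}\ell(\xi)\le N^{c/2}N^{-c}+\big(e^{cR^{-6}/4}-1\big)=O(R^{-6}).
$$

The omitted templates have prior probability $O(R^{-3})$, and the same mean evidence. The $\xi$-marginal of $\mu_n$ therefore differs from $p(\xi)$ by $O(R^{-3})$ in mean total variation. Also, $\mathbb E\mu_n(\mathcal N_0)\le R^C/N$. Combining these facts with (B5) and normalizing proves Theorem 1(a). ∎

## Appendix C: Secondary peaks

Let $F(x)\ge0$ be Lipschitz in $\ln x$ and vanish for $x<x_0$. For $0\le t\le1$, define

$$
S(d)=\sum_jF(X_j(d)/\kappa),\qquad \Lambda(t)=\mathbb Ee^{-tS(n)}.
$$

Since $L_h$ is the density of $n+h$ relative to $n$, any nonnegative function $G$ satisfies $\mathbb E[X_j(n)G(n)]=\int_{A_j}\mathbb E\,G(n+h)\,\Pi(dh)$. Hence

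$$
-\Lambda'(t)=\int\Pi(dh)\,\mathbb E\left[\frac{F(X/\kappa)}{X}\,e^{-tS(n+h)}\right], \tag{C1}
$$

where $X$ is the evidence, in the data $n+h$, of the bin that contains $h$. We can now apply Appendix B with $h=\rho u_\theta$ as the injection.

The integrand is $O(1/\kappa)=O(R^5)$, so events of probability $O(R^{-6})$ can be discarded. We discard three:

* the failure of (B1);
* atypical $\theta$ with $\rho>r_0$;
* the event that the bin of $h$ has evidence above $\kappa/R$ in noise alone, which has probability $O(R^{-6})$ by Markov's inequality.

On the remaining event, (B5) gives $X\le W+O(\kappa/R)$ for $\rho\le2R$. For typical $\theta$ we also have $X\ge W$.

If $\rho<R-\sqrt R$, then $W<e^{-R}$ and the integrand vanishes. If $\rho>R+\sqrt R$, then $X>e^R$ and the contribution is $o(1)$. In between, $X=W+O(\kappa/R)$, and (B5) gives

$$
S(n+h)=F(W/\kappa)+S(n)+o(1)(1+J).
$$

Here $J$ is the number of bins with $X_j(n)\ge x_0\kappa/2$.

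Now fix $n$ and $\theta$, and change the integration variable from $\rho$ to $x=W/\kappa$. Equation (B4) gives $d\rho=(1+o(1))\,dx/(Rx)$, while the prior density is $3a^3\rho^{-4}=(1+o(1))\kappa R$. Therefore, uniformly in $t$,

$$
-\Lambda'(t)=\Lambda(t)\int_0^\infty Fe^{-tF}\frac{dx}{x^2}+o(1)(1+t\,\mathbb EJ). \tag{C2}
$$

At $t=0$ this reads

$$
\mathbb E\sum_jF(X_j(n)/\kappa)\to\int_0^\infty F\,\frac{dx}{x^2}. \tag{C3}
$$

Applying (C3) to a function that is at least one for $x\ge x_0/2$ shows that $\mathbb EJ=O(1)$. Integrating (C2) then gives

$$
\Lambda(1)\to\exp\left[-\int_0^\infty(1-e^{-F})\frac{dx}{x^2}\right].
$$

This is the Laplace functional of the stated Poisson process [12]. Since $F$ need not vanish at infinity, the maximum also converges, with limiting distribution function $e^{-1/x}$.

Finally, the bin of a typical source has evidence $o_P(\kappa)$ in noise alone. By (B5), an injection adds $W+o_P(\kappa)$ to that bin. It changes all other bins only by a factor $1+o(1)$ and a term $O(N^{-5})$. This proves Theorem 2. ∎

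## Appendix D: Optimality of the tallest peak

Let $\varphi$ be the standard normal density, and set $\beta=\varphi(\rho-R)/R$. Atypical sources and failures of (B1) have probability $o(1/R)$, and are discarded.

Given $n_\perp$, the variable $y$ is normal with mean $\rho$ and unit variance. By (B3), (B4) and convexity, the conditional density of $\ln(W/\kappa)$ is $(1+o(1))\beta$ on bounded intervals. It is $O(1/R)$ on each half-line $[-C,\infty)$. In particular, for fixed $x>0$,

$$
\mathbb P(W>x\kappa)=\mathbb P(W>\kappa)-\beta\ln x+o(1/R). \tag{D1}
$$

**Lower bound on $P_{\rm top}$.** Let $\kappa M$ be the largest evidence among the wrong bins for the data $n_\perp$. It is independent of $g$. By (B5) and Theorem 2, $M$ converges in distribution to $1/\mathcal E$. Equation (C3) with $F=[\ln(x/T)]_+$ gives $\mathbb E[\ln(M/T)]_+\le1/T+o(1)$, so the upper tail of $\ln M$ is uniformly integrable.

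For fixed $x>0$, the tallest bin is correct whenever $W>(1+o(1))\kappa\max(M,x)$. Conditioning on $n_\perp$ and using the density bounds above,

$$
P_{\rm top}\ge\mathbb P(W>\kappa)-\beta\,\mathbb E\ln\max(1/\mathcal E,x)-o(1/R).
$$

Letting $x\to0$ and using $\mathbb E\ln(1/\mathcal E)=\gamma$ gives

$$
P_{\rm top}\ge\mathbb P(W>\kappa)-\gamma\beta-o(1/R). \tag{D2}
$$

**Upper bound on $P_{\rm opt}$.** Define $Y_j=\int_{A_j}e^{\rho z-\rho^2/2}\,d\nu$, and let $\mathbb E_0$ denote the mean in noise alone. A method that selects bin $\hat\jmath$ succeeds with probability $\mathbb E_0Y_{\hat\jmath}\le\mathbb E_0\max_jY_j$. For fixed $T>0$,

$$
\max_jY_j\le\min\big(\max_jY_j,\,T\beta\big)+\sum_j[Y_j-T\beta]_+ .
$$

Changing measure in the sum gives

$$
P_{\rm opt}\le\mathbb E_0\min\big(\max_jY_j,\,T\beta\big)+\mathbb E\left[1-\frac{T\beta}{Y_{j_0}}\right]_+, \tag{D3}
$$

where the last mean is taken with the injection present, and $j_0$ is its bin.

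We compare $Y_j$ with $X_j$ template by template. Gaussian integration over $r$ gives the first of the following bounds, and monotonicity in $z$ gives the second:

$$
e^{\rho z-\rho^2/2}\le
\begin{cases}
(1+o(1))\dfrac{\beta}{\kappa}\displaystyle\int_{r_0}^\infty\frac{3a^3}{r^4}e^{rz-r^2/2}\,dr, & |z-R|\le\varepsilon,\\[2ex]
Ne^{-\sqrt R/2}, & z<R-\varepsilon.
\end{cases} \tag{D4}
$$

*First term of (D3).* In noise alone, no template has $z>R+\varepsilon$, with probability tending to one. Let $Y_j^<$ be the part of $Y_j$ with $z<R-\varepsilon$. In its second moment, bound one factor by (D4) when $\theta'\in\mathcal N_\theta$, and use $e^{\langle h,h'\rangle}\le2$ otherwise. This gives

$$
\sum_j\mathbb E_0(Y_j^<)^2\le R^Ce^{-\sqrt R/2}+2\max_j\nu(A_j)=O(R^{-12}).
$$

Hence $\max_jY_j/\beta\le(1+o(1))\max_jX_j/\kappa+o_P(1)$. The first term of (D3) is therefore at most $\beta\,\mathbb E\min(1/\mathcal E,T)+o(1/R)$, where

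$$
\mathbb E\min(1/\mathcal E,T)=\int_0^T(1-e^{-1/x})\,dx=\ln T+1-\gamma+O(1/T). \tag{D5}
$$

*Second term of (D3).* The part of $Y_{j_0}$ outside $\mathcal N_0$ has mean $O(R^{-12})$. It is thus below $R^{-2}$ with probability $1-o(1/R)$.

If $y\le R+\varepsilon/2$, then $z\le R+\varepsilon$ throughout $\mathcal N_0$, by (B2). Equation (D4) and P1 then give $Y_{j_0}/\beta\le(1+o(1))W/\kappa+o(1)$. If instead $y>R+\varepsilon/2$, then (B3) gives $T\kappa/W=o(1/R)$, and we bound the integrand by one.

The second term is therefore at most

$$
\mathbb E\left[1-\frac{(1-o(1))T\kappa}{W}\right]_++o(1/R)
=\mathbb P(W>\kappa)-\beta(\ln T+1)+o(1/R), \tag{D6}
$$

where the equality follows from (D1) and the density of $\ln(W/\kappa)$.

Adding the two terms and letting $T\to\infty$ gives $P_{\rm opt}\le\mathbb P(W>\kappa)-\gamma\beta+o(1/R)$. Since $P_{\rm top}\le P_{\rm opt}$, this bound and (D2) determine both probabilities. Equation (D1) with $x=e^\gamma$ then gives Theorem 3. ∎
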